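# Infinitely Many Floquet Instability Bands in Photon-Axion Conversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exponential amplification would make the weak coupling of axions to light easier to probe. Sugiyama and Ueda recently found such an instability in a sinusoidal superluminal electromagnetic wave, by expanding around one resonance that requires the axion mass to lie below the driving frequency. We treat every periodic waveform, polarization, amplitude and axion mass without approximation in the coupling. In the frame where the background is a homogeneous electric field, we prove that any nonconstant periodic drive produces infinitely many instability bands along every direction of propagation, apart from at most two axes. The number two is optimal. For linear polarization the only exception is the field axis. The proof continues the mode functions to complex time and uses the fact that the drive decouples at zero momentum. As a consequence, a nonconstant periodic transverse travelling wave is exponentially unstable if and only if its phase velocity exceeds the speed of light. For a sinusoidal drive we also obtain the leading growth rate and width of every isolated sum resonance.

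## I. INTRODUCTION

The axion arises from the Peccei–Quinn solution of the strong CP problem [1], and axion-like particles are leading candidates for dark matter. Many searches rely on their mixing with photons in an external electromagnetic field [2]. Since this mixing is very weak, it matters which backgrounds can turn it into exponential growth.

Several such backgrounds are known. A constant electric field is unstable above a threshold proportional to the axion mass [3]. An oscillating axion background in a magnetic field has sum-frequency resonances [4], and Yao et al. classified its isolated sideband crossings by their Krein signature [5]. Beyer et al. proposed a co-linear instability of a single laser wave [6]. Radford et al. showed that this branch disappears in a consistent reduction of the field equations, and found an instability of a standing wave instead [7].

The closest work is that of Sugiyama and Ueda [8]. They boosted a linearly polarized sinusoidal wave with phase velocity $v>1$ to a frame where it is an electric field of frequency $\Omega$, and studied modes moving along the wave. Besides giving numerical examples, they derived a perturbative instability band at the crossing $k+\sqrt{k^2+m_a^2}=\Omega$. This crossing exists only for $m_a<\Omega$. Their analysis leaves open whether a large mass, a strong field or another waveform can restore stability.

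General Floquet theory does not decide this question. For Hill's equation, a nonconstant coefficient opens at least one gap and a cosine opens all of them, but the Lamé coefficients open only finitely many [9]. For scalar equations that depend quadratically on the spectral parameter, as ours does, the decay of the gaps has been related to the analyticity of the coefficients [10].

In this work, we show that the axion-photon system has no counterpart of the Lamé coefficients for linear polarization. For any polarization, infinitely many bands are open along all but at most two axes. To our knowledge this result is new. The proof adapts three known ideas: the continuation of Weyl matrices through the spectrum [11], the meromorphic continuation of finite-gap solutions by a tau function [12], and Wittich's argument on differential equations with solutions of finite order [13]. The additional observation is that the drive drops out of the mode equations at $k=0$. Together with the form of the coupling, this severely restricts the singularities that the drive can have in complex time.

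In Sec. II, we derive the mode equations. In Sec. III, we state and prove the main theorem. In Sec. IV, we discuss the growth of the axion amplitude and of the energy. Section V contains the conclusion. Appendix A constructs the continuation to complex time, and Appendix B computes the weak-field growth rates. We set $c=\hbar=1$. The dot product of complex vectors is bilinear.

## II. MODEL

We take the interaction $g\,a\,\mathbf E\cdot\mathbf B$ with $g=g_{a\gamma\gamma}\neq0$. The background satisfies $\bar{\mathbf E}\cdot\bar{\mathbf B}=0$ and is maintained by a prescribed current. As in Ref. [8], gravity and backreaction are neglected. In any inertial frame, the fluctuations about $a=0$ obey the homogeneous Maxwell equations and

$$
\nabla\cdot\mathbf E=\rho,\qquad \nabla\times\mathbf B-\dot{\mathbf E}=\mathbf j,\qquad \ddot a-\nabla^2a+m_a^2a=s, \tag{1}
$$

where

$$
\rho=-g\,\bar{\mathbf B}\cdot\nabla a,\qquad \mathbf j=g(\dot a\,\bar{\mathbf B}+\nabla a\times\bar{\mathbf E}),\qquad s=g(\bar{\mathbf E}\cdot\mathbf B+\bar{\mathbf B}\cdot\mathbf E). \tag{2}
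$$

In laboratory coordinates $(t',\mathbf x')$, we consider the travelling wave

$$
\bar{\mathbf B}=\mathbf f(Q'z'-\Omega't'),\qquad \bar{\mathbf E}=-v\,\hat{\mathbf z}\times\bar{\mathbf B},\qquad v=\Omega'/Q'\ge0 . \tag{3}
$$

The profile $\mathbf f$ is smooth, $2\pi$-periodic and perpendicular to $\hat{\mathbf z}$. For $v>1$ we use the boost of Ref. [8], $t=\gamma(t'-z'/v)$ and $z=\gamma(z'-t'/v)$ with $\gamma=(1-v^{-2})^{-1/2}$. It removes the magnetic field and leaves the electric field

$$
\boldsymbol{\mathcal E}(t)=-\sqrt{v^2-1}\;\hat{\mathbf z}\times\mathbf f(-\Omega t),\qquad \Omega=\Omega'/\gamma . \tag{4}
$$

In this frame we can be more general, and we allow any continuous $\boldsymbol{\mathcal E}(t)\in\mathbb R^3$ of period $T=2\pi/\Omega$.

Consider a mode with wave vector $k\hat{\mathbf n}$. Let $\boldsymbol\epsilon(t)=g\boldsymbol{\mathcal E}_\perp(t)$, where $\perp$ denotes projection onto the plane normal to $\hat{\mathbf n}$. The Maxwell equations give $\ddot{\mathbf B}-\nabla^2\mathbf B=\nabla\times\mathbf j=k^2a\,\boldsymbol\epsilon$. With $\mathbf B=k\mathbf b$ we obtain

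$$
\ddot a+\omega_a^2a=k\,\boldsymbol\epsilon\cdot\mathbf b,\qquad \ddot{\mathbf b}+\omega_\gamma^2\mathbf b=k\,\boldsymbol\epsilon\,a, \tag{5}
$$

where $\omega_{a,\gamma}^2=k^2+m_{a,\gamma}^2$. Equation (1) has $m_\gamma=0$. We keep a constant effective photon mass $m_\gamma\ge0$ because it does not affect the proof. The model of Ref. [8] is the case $\hat{\mathbf n}=\hat{\mathbf z}$, $m_\gamma=0$ and $\boldsymbol\epsilon=(\epsilon_0\cos\Omega t,0)$ in a suitable transverse basis.

For $\psi=(a,b_1,b_2)^{\mathsf T}$, Eq. (5) reads

$$
\ddot\psi+\left[k^2+M^2-kV(t)\right]\psi=0,\qquad V=\begin{pmatrix}0&\epsilon_1&\epsilon_2\\ \epsilon_1&0&0\\ \epsilon_2&0&0\end{pmatrix}, \tag{6}
$$

with $M=\mathrm{diag}(m_a,m_\gamma,m_\gamma)$. The variables $u_\pm=\frac12(\psi\mp i\dot\psi/k)$ bring it to the first-order form

$$
\dot u_\pm=\pm ik\,u_\pm\pm\frac i2N(u_++u_-),\qquad N=\frac{M^2}{k}-V . \tag{7}
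$$

We shall also need complex $k$. The Krein form $J=|u_+|^2-|u_-|^2=\mathrm{Im}(\psi^\dagger\dot\psi/k)$ then satisfies

$$
\dot J=-\frac{\mathrm{Im}\,k}{|k|^2}\left(|\dot\psi|^2+|k|^2|\psi|^2-|M\psi|^2\right). \tag{8}
$$

The monodromy matrix evolves $(\psi,\dot\psi)$ through one period and is entire in $k$. Its six eigenvalues $\xi=e^{-i\mu T}$ are the Floquet multipliers. They occur in reciprocal pairs, because the Wronskian $\phi^{\mathsf T}\dot\psi-\dot\phi^{\mathsf T}\psi$ of two solutions is constant.

A real momentum is *unstable* if the growth rate $\Gamma=\max\mathrm{Im}\,\mu$ is positive. Otherwise all multipliers have modulus one, and we call it stable. For fixed $\hat{\mathbf n}$, the unstable momenta $k>0$ form an open set, whose connected components are the *instability bands*. We call the axis $\pm\hat{\mathbf n}$ *quiet* if this set is bounded or empty.

## III. ORIGIN OF THE INSTABILITY BANDS

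Our main result is the following.

**Theorem 1.** *Let $\boldsymbol{\mathcal E}(t)$ be continuous, periodic and nonconstant, and let $m_a,m_\gamma\ge0$ be arbitrary.*

*(i) Along every axis that is not quiet there are infinitely many instability bands, extending to arbitrarily large $k$.*

*(ii) At most two axes are quiet. Some fields have exactly two.*

*(iii) Suppose that $\boldsymbol\epsilon(t)$ stays on a fixed line through the origin, or that it extends to an entire function, as it does when it has finitely many harmonics. Then the axis is quiet if and only if $\boldsymbol\epsilon$ is constant or rotates uniformly about the origin.*

In particular, the model of Ref. [8] has infinitely many bands for every $m_a$ and every $\epsilon_0\neq0$. The same holds when the cosine is replaced by any nonconstant continuous periodic function.

We first prove (i). It suffices to find arbitrarily large stable momenta, since these cut an unbounded unstable set into infinitely many components. After the factors $e^{\pm ikt}$ are removed from $u_\pm$, the terms of Eq. (7) that mix $u_+$ and $u_-$ oscillate as $e^{\mp2ikt}$. Applying the Riemann–Lebesgue lemma to each term of the uniformly convergent Dyson series, we find that the monodromy matrix in these variables is

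$$
\mathrm{diag}\left(e^{ikT}U_+,\,e^{-ikT}U_-\right)+o(1),\qquad k\to+\infty . \tag{9}
$$

Here $U_\pm$ are the time-ordered exponentials of $\mp iV/2$ over one period.

Choose $k_0$ so that the two blocks have no common eigenvalue. At $k=k_0+l\Omega$, with integer $l$, the leading matrix is independent of $l$, and each of its unit eigenvectors has $J=\pm1$. On the other hand, $J$ is conserved for real $k$, so an eigenvector with $|\xi|>1$ has $J=0$. If infinitely many of these momenta were unstable, a subsequence of such eigenvectors would converge to a unit eigenvector of the leading matrix with $J=0$. This is impossible, and (i) follows.

We now examine what a quiet axis implies for the drive. Let $\mathcal F$ be the field of meromorphic functions of finite order in the complex $t$ plane. It is closed under differentiation. Appendix A establishes the following statement.

**Lemma.** *If the axis is quiet, there is $R>0$ with the following property. For every solution $\psi(t,k)$ of Eq. (6) with $k$-independent initial data, and every $|k|<R$, the components of $\psi$ and $\partial_k\psi$ extend to functions of $t$ in $\mathcal F$.*

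The lemma gives two competing constraints on the poles of $\boldsymbol\epsilon$.

The first comes from $k=0$. Take $a(0)=1$, $\dot a(0)=im_a$ and $\mathbf b(0)=\dot{\mathbf b}(0)=0$, so that $a=e^{im_at}$ at $k=0$. Let $\mathbf h=\partial_k\mathbf b|_{k=0}$. Differentiating the second of Eqs. (5) with respect to $k$ gives

$$
\boldsymbol\epsilon=e^{-im_at}\left(\ddot{\mathbf h}+m_\gamma^2\mathbf h\right). \tag{10}
$$

Thus the components of $\boldsymbol\epsilon$ belong to $\mathcal F$, and Eq. (5) holds for complex $t$. A pole of $\boldsymbol\epsilon$ must be a pole of $\mathbf h$. Hence *every pole of $\boldsymbol\epsilon$ has order at least three*.

The second constraint comes from a fixed $k$ with $0<k<R$. We may assume $\boldsymbol\epsilon\not\equiv0$. Define

$$
\epsilon_\pm=\epsilon_1\pm i\epsilon_2,\qquad b_\pm=b_1\pm ib_2,\qquad q=\epsilon_+\epsilon_-=\boldsymbol\epsilon\cdot\boldsymbol\epsilon,\qquad L_{a,\gamma}=\partial_t^2+\omega_{a,\gamma}^2 .
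$$

Neither $\epsilon_+$ nor $\epsilon_-$ vanishes identically, since they are complex conjugates for real $t$. Two of the three equations (5) express the other fields through $y=b_+$:

$$
a=\frac{L_\gamma y}{k\epsilon_+},\qquad b_-=\frac1{\epsilon_+}\left(\frac2kL_aa-\epsilon_-y\right). \tag{11}
$$

We insert these into the third equation, $L_\gamma b_-=k\epsilon_-a$, and multiply by $k^2\epsilon_+^2/2$. The result is $\mathcal Dy=0$, with the monic sixth-order operator

$$
\mathcal D=\mathcal D_0-\frac{k^2q}{2}\left(L_\gamma+\frac{\epsilon_+}{\epsilon_-}L_\gamma\frac{\epsilon_-}{\epsilon_+}\right),\qquad 
\mathcal D_0=\left(\epsilon_+^2L_\gamma\epsilon_+^{-2}\right)\left(\epsilon_+L_a\epsilon_+^{-1}\right)L_\gamma . \tag{12}
$$

Both $\mathcal D_0$ and $\mathcal D$ can be written in the form

$$
(\partial_t-\lambda_6)\cdots(\partial_t-\lambda_1),\qquad \lambda_j=\dot\varphi_j/\varphi_j,\qquad 0\neq\varphi_j\in\mathcal F . \tag{13}
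$$

For $\mathcal D_0$, the functions $\varphi_j$ are $e^{\pm i\omega_\gamma t}$, $\epsilon_+e^{\pm i\omega_at}$ and $\epsilon_+^2e^{\pm i\omega_\gamma t}$. For $\mathcal D$, Eq. (11) shows that $y$ determines $\psi$, so the lemma supplies six independent solutions $y_1,\dots,y_6\in\mathcal F$. The Frobenius factorization then gives Eq. (13) with $\varphi_j=w_j/w_{j-1}$, where $w_j$ is the Wronskian of $y_1,\dots,y_j$ and $w_0=1$.

Assign weight $l+1$ to the derivative $\lambda_j^{(l)}$. The coefficient of $\partial_t^2$ in Eq. (13) is a polynomial of weight four in these quantities. By Eq. (12), the coefficients of $\partial_t^2$ in $\mathcal D_0$ and $\mathcal D$ differ by $k^2q$. Therefore $q$ is itself a polynomial of weight four in logarithmic derivatives and their derivatives. A logarithmic derivative has only simple poles, so *every pole of $q$ has order at most four*.

The same representation controls the growth of $q$. The lemma on the logarithmic derivative states that, for nonzero $\varphi\in\mathcal F$, the average of $\ln^+|\varphi^{(l)}/\varphi|$ over the circle $|t|=r$ is $O(\ln r)$ [13]. Each $\lambda_j^{(l)}$ is a polynomial in such ratios. Hence

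$$
\int_0^{2\pi}\ln^+|q(re^{i\theta})|\,d\theta=O(\ln r). \tag{14}
$$

We now compare the two constraints. Suppose that $\boldsymbol\epsilon=\mathbf d\,(t-t_0)^{-p}+\cdots$ near a pole. Since $2p\ge6$, the term of order $(t-t_0)^{-2p}$ in $q$ must vanish. Thus

$$
\mathbf d\cdot\mathbf d=0 . \tag{15}
$$

We can now prove (iii). If $\boldsymbol\epsilon$ stays on a fixed real line through the origin, Eq. (15) forces $\mathbf d=0$, so there are no poles. In both cases of (iii), a quiet axis therefore has entire $\boldsymbol\epsilon$. An entire function satisfying Eq. (14) is a polynomial, and a periodic polynomial is constant. Thus $q$ is constant, and it is positive unless $\boldsymbol\epsilon\equiv0$.

It follows that $\epsilon_+$ is an entire function of finite order without zeros. By Hadamard's theorem it is the exponential of a polynomial. The derivative of this polynomial is periodic and hence constant. After a rotation of the transverse basis,

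$$
\epsilon_\pm=\epsilon_0e^{\pm i\nu t},\qquad \nu\in\Omega\mathbb Z . \tag{16}
$$

Conversely, such a drive is quiet. If $\nu=0$ or $\epsilon_0=0$, the matrix $k^2+M^2-kV$ is constant and positive definite for large $k$. Otherwise we may take $\nu>0$. The variables $a$ and $e^{\mp i\nu t}b_\pm$ obey equations with constant coefficients, whose frequencies satisfy $P(\mu^2)=0$ with

$$
P(x)=(\omega_a^2-x)\left[(\omega_\gamma-\nu)^2-x\right]\left[(\omega_\gamma+\nu)^2-x\right]-k^2\epsilon_0^2\left(\omega_\gamma^2-\nu^2-x\right). \tag{17}
$$

For large $k$, the signs of $P$ at $x=0$, $(\omega_\gamma-\nu)^2$, $(\omega_\gamma+\nu)^2$ and $+\infty$ are $+,-,+,-$. All three roots are then positive, so all six frequencies are real. This proves (iii).

Finally, we prove (ii). Suppose that at least two axes are quiet. Their normal planes span $\mathbb R^3$, so all components of $\boldsymbol{\mathcal E}$ are meromorphic. If $\boldsymbol{\mathcal E}$ has a pole, let $\mathbf c$ be its leading Laurent coefficient there. If it has none, let $\mathbf c$ be a nonzero Fourier coefficient at a nonzero frequency.

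In either case $\mathbf c\neq0$ is independent of the axis, and every quiet axis satisfies $\mathbf c_\perp\cdot\mathbf c_\perp=0$. In the first case, either $\mathbf c_\perp=0$ or Eq. (15) applies. In the second, Eq. (16) shows that $\epsilon_+$ and $\epsilon_-$ share no nonzero frequency. Therefore

$$
(\hat{\mathbf n}\cdot\mathbf c)^2=\mathbf c\cdot\mathbf c . \tag{18}
$$

After multiplying by a phase and rotating, we have $\mathbf c=(\alpha,i\beta,0)$ with $\alpha\ge\beta\ge0$ and $\alpha>0$. Equation (18) becomes $\alpha n_x+i\beta n_y=\pm\sqrt{\alpha^2-\beta^2}$. Up to an overall sign, its only real unit solutions are

$$
\hat{\mathbf n}=\frac1\alpha\left(\sqrt{\alpha^2-\beta^2},\;0,\;\pm\beta\right). \tag{19}
$$

There are thus at most two quiet axes.

The bound is attained by $\boldsymbol{\mathcal E}=(\alpha\cos\Omega t,\beta\sin\Omega t,0)$ with $\alpha>\beta>0$. Its projection along either axis in Eq. (19) rotates uniformly on a circle of radius $\beta$, so both axes are quiet by (iii). This completes the proof of Theorem 1. ∎

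## IV. GROWTH OF THE FIELD AMPLITUDE AND ENERGY

We first show that every band amplifies an axion field generated from photons alone. At an unstable momentum there is a Floquet solution $\phi$ that decays as $e^{-\Gamma t}$. Its photon part is not identically zero, since otherwise its axion part would oscillate freely.

Choose a starting time at which the photon data $(\mathbf b,\dot{\mathbf b})$ of $\phi$ are nonzero. For an analytic drive this excludes only finitely many times per period. All initial data with $a=\dot a=0$, outside one complex hyperplane, then have a nonzero Wronskian with $\phi$. For these data, $|\psi|+|\dot\psi|\ge Ce^{\Gamma t}$ with $C>0$. If $a$ were $O(e^{\Gamma't})$ for some $0<\Gamma'<\Gamma$, the driven oscillator equations (5) would give the same bound for $\mathbf b$, $\dot{\mathbf b}$ and $\dot a$. Hence

$$
\limsup_{t\to\infty}\frac{\ln|a(t)|}{t}=\Gamma . \tag{20}
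$$

The rate is limited by the field strength. The quantity $H=|\dot\psi|^2+k^2|\psi|^2+|M\psi|^2$ obeys $\dot H=2k\,\mathrm{Re}(\dot\psi^\dagger V\psi)\le|\boldsymbol\epsilon|H$. Thus $\Gamma$ is at most half the time average of $|\boldsymbol\epsilon|$.

For the weak sinusoidal drive, Appendix B gives the peak rate of each isolated band. For example, a photon-photon band lies at $k=\Omega+O(\epsilon_0^2)$ and has

$$
\Gamma_{\max}=\frac{\epsilon_0^2\,\Omega}{8(\Omega^2+m_a^2)}\,[1+o(1)],\qquad \epsilon_0\to0, \tag{21}
$$

provided $m_a^2\neq(4l^2-1)\Omega^2$ for all integers $l$. This band persists for $m_a>\Omega$, where the crossing of Ref. [8] is absent.

We now return to the laboratory frame and allow any phase velocity. The energy of the fluctuations is

$$
\mathcal U=\frac12\int d^3x'\left[\mathbf E^2+\mathbf B^2+\dot a^2+(\nabla a)^2+m_a^2a^2\right]. \tag{22}
$$

In the rest of this section, fields and derivatives refer to the laboratory frame unless stated otherwise.

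**Theorem 2.** *Let the profile in Eq. (3) be nonconstant, and let $m_a\ge0$. Equations (1) have a smooth solution with compactly supported initial data and $\limsup_{t'\to\infty}(\ln\mathcal U)/t'>0$ if and only if $v>1$.*

We begin with $v\le1$. Let $\mathcal P=\int d^3x'\,[(\mathbf E\times\mathbf B)_z-\dot a\,\partial_za]$, so that $|\mathcal P|\le\mathcal U$. Equations (1) give

$$
\dot{\mathcal U}=\int d^3x'\,(s\dot a-\mathbf j\cdot\mathbf E),\qquad \dot{\mathcal P}=-\int d^3x'\left[\rho E_z+(\mathbf j\times\mathbf B)_z+s\,\partial_za\right]. \tag{23}
$$

Put $Da=\dot a+v\,\partial_za$ and $\mathbf E_*=\mathbf E+v\,\hat{\mathbf z}\times\mathbf B$. For the wave (3), the sources (2) become

$$
\mathbf j=g\bar{\mathbf B}\,Da+\rho v\hat{\mathbf z},\qquad s=g\,\bar{\mathbf B}\cdot\mathbf E_* . \tag{24}
$$

The quantity $I=\mathcal U-v\mathcal P$ is therefore conserved, because $\dot I=\int d^3x'\,(s-g\bar{\mathbf B}\cdot\mathbf E_*)Da=0$. For $v<1$ we obtain

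$$
\mathcal U(t')\le\frac{1+v}{1-v}\,\mathcal U(0). \tag{25}
$$

For $v=1$ we have

$$
I=\frac12\int d^3x'\left[\mathbf E_*^2+B_z^2+(Da)^2+(\partial_xa)^2+(\partial_ya)^2+m_a^2a^2\right],
$$

$$
\dot{\mathcal U}=g\int d^3x'\;\bar{\mathbf B}\cdot\left(\dot a\,\mathbf E_*-\mathbf E\,Da+E_z\nabla a\right).
$$

Since $\bar B_z=0$, the Cauchy–Schwarz inequality gives $|\dot{\mathcal U}|\le2g_*\sqrt{I\,\mathcal U}$ with $g_*=\max|g\bar{\mathbf B}|$. Hence

$$
\sqrt{\mathcal U(t')}\le\sqrt{\mathcal U(0)}+g_*\sqrt I\;t' . \tag{26}
$$

Equations (25) and (26) exclude exponential growth. The latter extends the co-linear observation of Ref. [7] to all three-dimensional perturbations and all profiles.

For $v>1$ we start in the boosted frame, where Theorem 1 provides an unstable wave vector. Choose real, smooth, compactly supported data whose Fourier transform at that wave vector is a growing eigenvector. We take $\mathbf E$ and $\mathbf B$ to be curls, so that the constraints hold. By continuity, the projection onto the growing modes is nonzero on a neighborhood of this wave vector, with a rate bounded away from zero. By Plancherel's theorem, the boosted-frame energy $\mathcal U_{\rm b}(t)$ grows exponentially.

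The solution is supported in a region $|\mathbf x|\le L+|t|$, so it is also compactly supported on laboratory time slices. The part of this region with $0\le t\le t_1$ lies in $-C\le t'\le C(1+t_1)$ for some constant $C$. The energy densities in the two frames bound each other up to a constant factor, and the volume element $d^4x$ is invariant. Thus

$$
\int_0^{t_1}\mathcal U_{\rm b}\,dt\le C'\int_{-C}^{C(1+t_1)}\mathcal U\,dt' . \tag{27}
$$

The left side grows exponentially in $t_1$, so $\mathcal U$ cannot grow subexponentially. This proves Theorem 2. ∎

## V. CONCLUSION

We have shown that the instability found in Ref. [8] requires neither a light axion nor a weak or sinusoidal field. Every nonconstant periodic homogeneous electric field opens infinitely many bands along all but at most two axes, and elliptical polarization attains this bound. For periodic transverse travelling waves, the phase velocity alone decides whether exponential growth occurs. In particular, a static magnetic field that varies periodically along the photon path has $v=0$ and is stable in this model. An application to photons orbiting a black hole therefore needs more than the periodicity of the orbit.

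These results concern a lossless medium and a drive of unlimited duration. Equation (9) shows that $\Gamma\to0$ as $k\to\infty$, so damping and finite coherence will limit which bands can be observed. Including these effects is the natural next step. One mathematical question also remains. For waveforms outside the classes of Theorem 1(iii), we have bounded the number of quiet axes but have not determined whether the projected field must rotate uniformly on them.

## APPENDIX A: CONTINUATION TO COMPLEX TIME

In this appendix, we prove the lemma of Sec. III. Equation (5) is invariant under $(k,a)\to(-k,-a)$. For a quiet axis we can therefore choose $K>\max(m_a,m_\gamma)$ such that all multipliers have modulus one for real $|k|>K$. Let $\mathcal O=\{K<|k|\le\infty\}$, a disc on the Riemann sphere. The time $t$ is real until we state otherwise.

**Splitting of the solutions.** Let $k$ be nonreal with $|k|>K$. By Eq. (8), $J$ is strictly monotonic on every nonzero solution. No multiplier has modulus one, since the corresponding solution would have periodic $J$.

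Let $\mathcal L_\pm(k)$ be the sum of the generalized eigenspaces whose multipliers satisfy $\pm(1-|\xi|)\,\mathrm{Im}\,k>0$. These spaces depend holomorphically on $k$. For $\mathrm{Im}\,k>0$, the form $J$ decreases. It tends to zero as $t\to+\infty$ on $\mathcal L_+$, and as $t\to-\infty$ on $\mathcal L_-$. For $\mathrm{Im}\,k<0$, both the monotonicity and the two limits are reversed. In either case, $\pm J>0$ on the nonzero solutions in $\mathcal L_\pm$ at all times.

Since $J$ has signature $(3,3)$, both spaces have dimension three. They are graphs,

$$
u_\mp(t)=S_\pm(t,k)\,u_\pm(t)\quad\text{on }\mathcal L_\pm,\qquad \|S_\pm\|<1, \tag{A1}
$$

with $S_\pm$ holomorphic in nonreal $k$.

**Continuation through the real axis.** Outside a discrete set of $k$, the distinct multipliers and their spectral projections are locally holomorphic [14]. Take a small disc about a real point with $|k|>K$ outside this set. Each $\ln|\xi_j(k)|$ is harmonic there and vanishes exactly on the real diameter. By the reflection principle it is odd under $k\to\bar k$. Hence $(1-|\xi_j|)\,\mathrm{Im}\,k$ has the same sign on both half discs, and $\mathcal L_\pm$ extend holomorphically across the diameter.

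By continuity, $\pm J\ge0$ on the extended spaces, so they remain graphs with $\|S_\pm\|\le1$. Because $S_\pm$ are bounded, the omitted isolated points and $k=\infty$ are removable singularities. Thus $S_\pm(t,\cdot)$ are holomorphic on $\mathcal O$. The maximum principle gives $\|S_\pm\|<1$ throughout $\mathcal O$, and Cauchy's formula shows that $S_\pm$ remain continuous in $t$. In particular,

$$
W(k)=\begin{pmatrix}1&S_-(0,k)\\ S_+(0,k)&1\end{pmatrix} \tag{A2}
$$

is holomorphic and invertible on $\mathcal O$.

**An integral equation.** Let $Z_\pm(t,k)$ be the $3\times3$ matrix solutions of Eq. (6) with $Z_\pm(0,k)=1$ and $\dot Z_\pm(0,k)=\pm ik$. Then $\psi=Z_+u_+(0)+Z_-u_-(0)$. The $3\times6$ matrix $Z=(Z_+,Z_-)$ is entire in $k$, and its value at $k=0$ is independent of the drive:

$$
Z(t,0)=(\cos Mt,\ \cos Mt). \tag{A3}
$$

On $\mathcal L_\pm$, Eq. (7) gives $u_\pm(t)=e^{\pm ikt}f_\pm(t,k)\,u_\pm(0)$, where

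$$
\dot f_\pm=\pm\frac i2N(1+S_\pm)f_\pm,\qquad f_\pm(0,k)=1 .
$$

The coefficients of this equation are holomorphic on $\mathcal O$, and so are $f_\pm$. With $G(t,k)=W(k)\,\mathrm{diag}(e^{-ikt},e^{ikt})$, it follows that

$$
Z(t,k)\,G(t,k)=\big((1+S_+)f_+,\ (1+S_-)f_-\big) \tag{A4}
$$

is holomorphic on $\mathcal O$, including $k=\infty$.

Set $R=2K$. For $K<|k|<R$, closing the contour $|w|=R$ inside and outside gives, respectively,

$$
\oint\frac{dw}{2\pi i}\frac{k\,Z(t,w)}{w(w-k)}=Z(t,k)-Z(t,0),\qquad \oint\frac{dw}{2\pi i}\frac{k\,Z(t,w)G(t,w)}{w(w-k)}=0 .
$$

We multiply the second identity on the right by $G(t,k)^{-1}$ and subtract it from the first. This yields

$$
Z(t,k)-\oint\frac{dw}{2\pi i\,w}\,Z(t,w)\,\mathcal K(t;w,k)=Z(t,0), \tag{A5}
$$

where

$$
\mathcal K(t;w,k)=k\,\frac{G(t,k)-G(t,w)}{w-k}\,G(t,k)^{-1}. \tag{A6}
$$

The kernel is regular at $w=k$, so Eq. (A5) also holds on $|k|=R$. We write it as $(1-\mathcal K_t)Z=Z(t,0)$, where $\mathcal K_t$ acts on square-integrable row vectors on that circle. Both the kernel and the right side are entire in $t$.

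**Solution for complex time.** On the annuli $3R/4\le|w|,|k|\le4R/3$, the kernel is holomorphic and bounded by $Ce^{c|t|}$. Here and below, $C$ and $c$ denote constants independent of $t$. By Cauchy's estimates, the matrix elements of $\mathcal K_t$ between Fourier modes $j$ and $l$ are bounded by $Ce^{c|t|}(3/4)^{|j|+|l|}$. Thus $\mathcal K_t$ is an entire family of trace-class operators. Truncating the Fourier series shows that its singular values obey $\sigma_j\le Ce^{c|t|}\vartheta^{\,j}$ for some $\vartheta<1$.

For such a family, the Fredholm determinant $\tau(t)=\det(1-\mathcal K_t)$ is entire and vanishes exactly where $1-\mathcal K_t$ is not invertible. The operator $\tau(t)(1-\mathcal K_t)^{-1}$ also extends to an entire function. Both are bounded by $\prod_j(1+\sigma_j)$ [15]. Our bound on $\sigma_j$ exceeds one for only $O(1+|t|)$ indices and decreases geometrically afterwards. Therefore

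$$
|\tau(t)|,\ \left\|\tau(t)(1-\mathcal K_t)^{-1}\right\|\le e^{C(1+|t|^2)} . \tag{A7}
$$

It remains to check that $\tau\not\equiv0$. At $t=0$ we have $G=W$, so the kernel is holomorphic in $k$ on all of $\mathcal O$. Every function in the range of $\mathcal K_0$ therefore extends holomorphically to $\mathcal O$. When $\mathcal K_0$ acts on such a function, the integrand is holomorphic for $|w|>K$ and is $O(w^{-2})$, so the integral vanishes. Hence $\mathcal K_0^2=0$ and $\tau(0)=1$.

For real $t$ with $\tau(t)\neq0$, Eq. (A5) gives $Z=(1-\mathcal K_t)^{-1}Z(t,0)$. By Eqs. (A3) and (A7), $\tau Z$ extends to an entire function of $t$ of order at most two, with values in the square-integrable functions on $|k|=R$. The same is true of $\tau\psi$ for any solution with $k$-independent initial data, because $u_\pm(0)$ are bounded on this circle. For real $t$ such a solution is entire in $k$, so Cauchy's formula expresses $\tau\psi$ and $\tau\,\partial_k\psi$ at every $|k|<R$ through their values on the circle. They are therefore entire in $t$ of order at most two. Dividing by $\tau$ proves the lemma. ∎

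## APPENDIX B: PERTURBATIVE ANALYSIS OF THE HIGHER RESONANCES

In this appendix, we take $\boldsymbol\epsilon=(\epsilon_0\cos\Omega t,0)$ with small $\epsilon_0>0$, and $m_\gamma=0$. We use the standard elimination of nonresonant sidebands, which Ref. [5] applies to an axion background. Theorems 1 and 2 do not rely on this calculation.

We expand a Floquet solution in harmonics $c_je^{-i(\mu-j\Omega)t}$, assigning even $j$ to one field and odd $j$ to the other. Let $\omega_j\in\{k,\omega_a\}$ be the corresponding free frequency. Equation (5) becomes

$$
d_jc_j=\eta\,(c_{j-1}+c_{j+1}),\qquad d_j=\omega_j^2-(\mu-j\Omega)^2,\qquad \eta=k\epsilon_0/2 . \tag{B1}
$$

A sum resonance of order $n\ge1$ occurs at a momentum $k_n>0$ where $\omega_0+\omega_n=n\Omega$. There $d_0=d_n=0$ at $\mu=\omega_0$. Odd $n$ gives an axion-photon pair, and even $n$ gives two photons or two axions. We call the resonance isolated if no other $d_j$ vanishes at this point. This condition excludes only countably many values of $m_a/\Omega$.

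Near an isolated resonance, all amplitudes other than $c_0$ and $c_n$ can be eliminated by a convergent Neumann series in $\eta$. The shortest path along the chain from $0$ to $n$ is unique, and the remaining condition is

$$
(d_0-\Sigma_0)(d_n-\Sigma_n)=\Xi^2,\qquad \Sigma_{0,n}=O(\eta^2),\qquad \Xi=\frac{\eta^n\,[1+O(\eta^2)]}{d_1\cdots d_{n-1}} . \tag{B2}
$$

All these functions are analytic, and they are real for real arguments. The implicit function theorem gives

$$
d_0-\Sigma_0=-A_0(\mu-\mu_0),\qquad d_n-\Sigma_n=A_n(\mu-\mu_n),
$$

with real $\mu_0=\omega_0+O(\epsilon_0^2)$ and $\mu_n=n\Omega-\omega_n+O(\epsilon_0^2)$. The analytic factors $A_{0,n}$ equal $2\omega_{0,n}$ at the unperturbed resonance. Equation (B2) becomes

$$
(\mu-\mu_0)(\mu-\mu_n)=-\frac{\Xi^2}{A_0A_n}. \tag{B3}
$$

The detuning $\delta=\mu_0-\mu_n$ has slope $k/\omega_0+k/\omega_n+O(\epsilon_0^2)>0$ in $k$, so it vanishes at $k=k_n+O(\epsilon_0^2)$. We rescale $\mu-\mu_0$ and $\delta$ by $\epsilon_0^n$. Equation (B3) then converges locally uniformly to a quadratic equation, and its roots converge by Rouché's theorem. To leading order, the growth rate is $(\Gamma_n^2-\delta^2/4)^{1/2}$ for $|\delta|<2\Gamma_n$. The peak rate and the full width of the band are

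$$
\Gamma_n=\frac{(k_n\epsilon_0/2)^n}{2\sqrt{\omega_0\omega_n}\;|d_1\cdots d_{n-1}|},\qquad \Delta k_n=\frac{4\Gamma_n}{k_n/\omega_0+k_n/\omega_n}, \tag{B4}
$$

where all frequencies and $d_j$ are evaluated at the unperturbed resonance.

For $n=1$, Eq. (B4) reproduces the band of Ref. [8]. The photon-photon resonances lie at $k_n=n\Omega/2$ with even $n$, for any axion mass. There $d_j=j(n-j)\Omega^2$ for even $j$ and $d_j=j(n-j)\Omega^2+m_a^2$ for odd $j$. The case $n=2$ gives Eq. (21).
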